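\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand \Cm {\mathbb{C}}
\newcommand \Dm {\mathbb{D}}
\newcommand \Rm {\mathbb{R}}
\newcommand \Nm {\mathbb{N}}
\newcommand \Zm {\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand \L {\mathcal{L}}
\newcommand \D {\mathcal{D}}
\newcommand \I {\mathcal{I}_\gamma}
\newcommand \Gh {\mathcal{G}_{\mathrm h}}
\newcommand \Cev {C_{\mathrm{ev}}^\infty}

\title{The hyperbolic X-ray transform: a short proof of the singular value decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
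\maketitle

\begin{abstract}
We give a short, self-contained proof of the singular value decompositions found by Eptaminitakis, Monard and Zou for the X-ray transform on the Poincar\'e disk, for all admissible weights. In suitable coordinates the adjoint sends monomials to monomials and the transform is triangular, so that each squared singular value is a binomial coefficient times a Beta integral. The proof uses no differential operator, no injectivity theorem, and no formula for Gegenbauer, Jacobi or Zernike polynomials. We then recover the functional relation, the mapping properties and the moment conditions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Dm_H$ be the closed unit disk in $\Cm$, whose interior carries the hyperbolic metric $4(1-|z|^2)^{-2}|\d z|^2$ and its area measure $\d V_H$. The oriented unit-speed geodesics are indexed by $(\beta,a)\in\Gh\coloneqq(\Rm/2\pi\Zm)\times\Rm$ through
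\begin{equation}\label{eq:geo}
\gamma_{\beta,a}(t)\coloneqq e^{i\beta}\,\frac{(2+ia)\tanh(t/2)+ia}{ia\tanh(t/2)-2+ia},\qquad t\in\Rm,
\end{equation}
and the \emph{hyperbolic X-ray transform} of a function $f$ is
\begin{equation}\label{eq:I0}
I_0^Hf(\beta,a)\coloneqq\int_\Rm f(\gamma_{\beta,a}(t))\,\d t .
\end{equation}
Eptaminitakis, Monard and Zou \cite{EMZ} obtained the singular value decomposition (SVD) of a family of weighted versions of \eqref{eq:I0}, depending on a parameter $\gamma>-1$. This is the theorem behind their functional relations and range characterizations, and our purpose is to simplify its proof.

The argument in \cite{EMZ} passes to the Beltrami--Klein model and quotes the SVD of the weighted X-ray transform on the Euclidean disk, a result going back to Davison \cite{Davison} and Louis \cite{Louis}. The difficulty lies in that quoted result, which has been approached in several ways. Mishra, Monard and Zou \cite{MMZ}, following Maass \cite{Maass}, intertwine the transform with two degenerate differential operators and draw on tabulated facts about generalized Zernike polynomials. For $\gamma=0$, Xu \cite[Sec.~5]{Xu} combines a formula of Marr \cite{Marr} with an explicit Jacobi basis on the disk, its norms and its boundary values. The shortest route known to us, and the closest to ours, is that of Davison and Gr\"unbaum \cite{Davison,DG}; see also \cite[Sec.~IV.3]{Natterer}. There, backprojection from one direction followed by projection in another is shown to preserve polynomial degree. It is therefore diagonalized by the Gegenbauer polynomials, and its eigenvalues are found to be $C_n^{(\gamma+1)}(\cos\phi)/C_n^{(\gamma+1)}(1)$, where $\phi$ is the angle between the directions. A second diagonalization, in the angle, requires the Fourier coefficients of these functions, which come from the theory of Gegenbauer polynomials. Completeness of the singular functions on the disk takes a further argument.

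The proof below never evaluates an operator on an orthogonal polynomial by direct computation. It evaluates the transform and its adjoint on \emph{monomials}, where the binomial theorem and Euler's Beta integral suffice (Lemma \ref{lem:monomials}). This one lemma gives the singular vectors, the singular values, the cokernel and injectivity. The second diagonalization, the special function identities and the separate completeness argument all drop out.

The use of degree preservation together with self-adjointness is borrowed from the works just cited. Reading off eigenvalues as products of two leading coefficients is the method of Diaconis, Khare and Saloff-Coste \cite[Sec.~3]{DKS} for Gibbs samplers. Zou \cite{Zou} also computes eigenvalues from leading terms, for Gaussian-weighted X-ray transforms, after finding the eigenspaces by intertwining. Our contribution is the resulting proof; the statements are those of \cite{EMZ}. They are the following:

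\smallskip
$\bullet$ Theorem \ref{thm:SVD}, the main result, gives boundedness and the SVD for every $\gamma>-1$. Its proof relies only on elementary integration and Hilbert space theory and on the Weierstrass approximation theorem.

$\bullet$ Proposition \ref{prop:func}, Theorem \ref{thm:iso} and Corollary \ref{cor:moments} recover the backprojection formula, the functional relation, the stability estimates, the smooth isomorphism property and the moment conditions. They play no role in the proof of Theorem \ref{thm:SVD}.

\smallskip
We do not revisit the differential and boundary operators on $\Gh$ that are also studied in \cite{EMZ}.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

The parameter $\gamma>-1$ is fixed throughout. Let $\Dm_E$ be a second copy of the closed unit disk, with coordinate $w$ and Lebesgue measure $\d V_E$. We set
\[
x(z)\coloneqq\frac{1-|z|^2}{1+|z|^2},\qquad d(w)\coloneqq1-|w|^2,\qquad \Phi(z)\coloneqq\frac{2z}{1+|z|^2}.
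\]
The map $\Phi\colon\Dm_H\to\Dm_E$ is a diffeomorphism between the interiors, and $\Phi^*d=x^2$. On $\Gh$ we write
\begin{equation}\label{eq:coords}
\alpha\coloneqq\tan^{-1}a,\qquad \theta\coloneqq\beta+\alpha+\frac\pi2,\qquad y\coloneqq-\sin\alpha,\qquad \mu\coloneqq\cos\alpha=\sqrt{1-y^2}.
\end{equation}
Then $(\theta,y)\in(\Rm/2\pi\Zm)\times(-1,1)$ are global coordinates on $\Gh$, and $\mu$ is the function called $\mu_{\mathrm h}$ in \cite{EMZ}. Reversal of orientation, $(\beta,a)\mapsto(\beta+\pi+2\alpha,-a)$, becomes $(\theta,y)\mapsto(\theta+\pi,-y)$. The notation $L^2_+$ refers to square-integrable functions invariant under this map.

\subsection{Singular value decompositions}

The operator to be decomposed is
\begin{equation}\label{eq:Igamma}
\I\coloneqq I_0^Hx^{2+2\gamma}\colon L^2(\Dm_H,x^{2\gamma+3}\,\d V_H)\to L^2_+(\Gh,\mu^{-2\gamma}\,\d\beta\,\d a).
\end{equation}
Let $p_n^\gamma$ be a real orthogonal polynomial of degree $n$ for the weight $(1-y^2)^{\gamma+1/2}$ on $[-1,1]$, with squared norm $(2\pi)^{-1}$. As the weight is even, $p_n^\gamma$ has the parity of $n$. For $n\ge0$, define
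\begin{align}
g_{n,k}(\theta,y)&\coloneqq e^{i(n-2k)\theta}p_n^\gamma(-y),\qquad \psi_{n,k}^{\gamma,H}\coloneqq\mu^{2\gamma+2}g_{n,k}, && k\in\Zm,\label{eq:psi}\\
Z_{n,k}^\gamma(w)&\coloneqq\int_0^{2\pi}g_{n,k}\big(\theta,\Re(we^{-i\theta})\big)\,\d\theta, && 0\le k\le n.\label{eq:Z}
\end{align}
The functions $\psi_{n,k}^{\gamma,H}$ and $Z_{n,k}^\gamma$ are those of \cite{EMZ}, with the Euclidean backprojection written out in \eqref{eq:Z}. With $B$ the Beta function and $0\le k\le n$, let $\sigma_{n,k}^\gamma>0$ be given by
\begin{equation}\label{eq:sigma}
\begin{aligned}
(\sigma_{n,k}^\gamma)^2&\coloneqq\frac{2^{2\gamma+2}\pi}{n+1}\,\frac{B(n-k+1+\gamma,k+1+\gamma)}{B(n-k+1,k+1)}\\
&=2^{2\gamma+2}\pi\binom nk B(n-k+1+\gamma,k+1+\gamma).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:SVD}
For every $\gamma>-1$, the operator \eqref{eq:Igamma} is bounded, and $\{\psi_{n,k}^{\gamma,H}\}_{n\ge0,\,k\in\Zm}$ is an orthonormal basis of its target. Moreover:
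\begin{enumerate}[(a)]
\item The kernel of $\I^*$ is the closed span of the $\psi_{n,k}^{\gamma,H}$ with $k<0$ or $k>n$.
\item The functions $\widehat{\Phi^*Z_{n,k}^\gamma}\coloneqq\Phi^*Z_{n,k}^\gamma/\sigma_{n,k}^\gamma$, $0\le k\le n$, form an orthonormal basis of $L^2(\Dm_H,x^{2\gamma+3}\,\d V_H)$, and
\[
\I\,\widehat{\Phi^*Z_{n,k}^\gamma}=\sigma_{n,k}^\gamma\,\psi_{n,k}^{\gamma,H},\qquad
\I^*\,\psi_{n,k}^{\gamma,H}=\sigma_{n,k}^\gamma\,\widehat{\Phi^*Z_{n,k}^\gamma}.
\]
That is, $\big(\widehat{\Phi^*Z_{n,k}^\gamma},\psi_{n,k}^{\gamma,H},\sigma_{n,k}^\gamma\big)_{0\le k\le n}$ is the SVD of $\I$.
\end{enumerate}
\end{theorem}

\subsection{Functional relations and Sobolev mapping properties}\label{sec:mapping}

The backprojection $(I_0^H)^\sharp u(z)$ is the integral of $u$ over the oriented geodesics through $z$, with respect to the angle of their tangent vector at $z$. Let $\omega=\arg z$, and let $\Cev(\Dm_H)$ consist of the smooth functions on $\Dm_H$ whose Taylor series at the boundary, in the coordinates $(x,\omega)$, has no odd powers of $x$. On this space we consider
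\[
\L_\gamma^H\coloneqq-x^{-2\gamma-1}\partial_x\big(x^{2\gamma+1}(1-x^2)\partial_x\big)-\frac{1}{1-x^2}\partial_\omega^2+(1+\gamma)^2 .
\]

\begin{proposition}\label{prop:func}
The following hold.
\begin{enumerate}[(a)]
\item $\I^*=x^{-1}(I_0^H)^\sharp\mu^{-2\gamma}$.
\item $\L_\gamma^H$ is essentially self-adjoint in $L^2(\Dm_H,x^{2\gamma+3}\,\d V_H)$, and $\Phi^*Z_{n,k}^\gamma$ is an eigenfunction with eigenvalue $(n+1+\gamma)^2$.
\item With $\D\coloneqq(\L_\gamma^H)^{1/2}-\gamma-1$ and $\D_\pm\coloneqq\frac12(\D\pm\frac1i\partial_\omega)$,
\[
\I^*\I=\frac{2^{2\gamma+2}\pi}{\D+1}\,\frac{B(\D_++1+\gamma,\D_-+1+\gamma)}{B(\D_++1,\D_-+1)}.
\]
\end{enumerate}
\end{proposition}

For $s\ge0$, let $H_w^{s,\gamma}$ be the domain of $(\L_\gamma^H)^{s/2}$. Its norm is given by $\|f\|_s^2=\sum_{n,k}(n+1+\gamma)^{2s}|f_{n,k}|^2$, where $f_{n,k}$ are the coefficients of $f$ in the basis of Theorem \ref{thm:SVD}(b).

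\begin{theorem}\label{thm:iso}
The following hold.
\begin{enumerate}[(a)]
\item Given $s\ge0$, there are $C_1,C_2>0$ such that all $f\in\Cev(\Dm_H)$ satisfy
\[
C_1\|\I^*\I f\|_{s+\min(1,1+\gamma)}\le\|f\|_s\le C_2\|\I^*\I f\|_{s+\max(1,1+\gamma)}.
\]
\item $\bigcap_{s\ge0}H_w^{s,\gamma}=\Cev(\Dm_H)$.
\item $\I^*\I\colon\Cev(\Dm_H)\to\Cev(\Dm_H)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\subsection{Range characterization and moment conditions}\label{sec:range}

The moments of $u\in L^2_+(\Gh,\mu^{-2\gamma}\,\d\beta\,\d a)$ are
\[
M_n(\theta)\coloneqq\int_{-1}^1p_n^\gamma(-y)\,u(\theta,y)\,\frac{\d y}{\mu},\qquad n\ge0.
\]
The \emph{hyperbolic moment conditions} of \cite{BC,EMZ} ask that each $M_n$ be a homogeneous polynomial of degree $n$ in $(\cos\theta,\sin\theta)$, or equivalently that $M_n=\sum_{k=0}^nM_{n,k}e^{i(n-2k)\theta}$ for some constants $M_{n,k}$. (The substitution $y=2v/(1+v^2)$ puts $M_n$ in the form used in \cite{EMZ}, with $(\theta,v)$ the vertex coordinates.)

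\begin{corollary}\label{cor:moments}
Let $s\ge0$. Such a function $u$ lies in $\I(H_w^{s,\gamma})$ if and only if it satisfies the moment conditions and
\[
\sum_{0\le k\le n}(n+1+\gamma)^{2s}(\sigma_{n,k}^\gamma)^{-2}|M_{n,k}|^2<\infty.
\]
It lies in $\I(\Cev(\Dm_H))$ if and only if it satisfies the moment conditions and $\max_k|M_{n,k}|=O(n^{-N})$ for every $N$.
\end{corollary}

\noindent\textbf{Outline.} Section \ref{sec:prelim} rewrites $\I$ and its adjoint in the coordinates \eqref{eq:coords}. Section \ref{sec:proof} computes both on monomials and proves Theorem \ref{thm:SVD}. The other statements are deduced in Section \ref{sec:conseq}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Projective equivalence}\label{sec:proj}

As in \cite{EMZ}, we begin with the classical fact that $\Phi$ sends geodesics to chords.

\begin{lemma}\label{lem:chord}
With $\tau=\tanh(t-\log\mu)$, we have $\Phi(\gamma_{\beta,a}(t))=e^{i\theta}(y+i\mu\tau)$.
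\end{lemma}

\begin{proof}
Put $\lambda=e^t/\mu$, so that $\tau=(\lambda^2-1)/(\lambda^2+1)$. Since $1\pm ia=e^{\pm i\alpha}/\mu$, formula \eqref{eq:geo} reads $\gamma_{\beta,a}(t)=e^{i\beta}(1-\lambda e^{i\alpha})/(1+\lambda e^{-i\alpha})$. Using $\Phi(z_1/z_2)=2z_1\bar z_2/(|z_1|^2+|z_2|^2)$, we get
\[
\Phi(\gamma_{\beta,a}(t))=e^{i\beta}\,\frac{1-\lambda^2e^{2i\alpha}}{1+\lambda^2}=-e^{i(\beta+\alpha)}(\tau\cos\alpha+i\sin\alpha)=e^{i\theta}(y+i\mu\tau).\qedhere
\]
\end{proof}

Along the geodesic we thus have $x^2=\Phi^*d=\mu^2(1-\tau^2)$ and $\d\tau=(1-\tau^2)\,\d t$. Hence
\begin{equation}\label{eq:A}
\I\Phi^*f=\mu^{2\gamma+2}Af,\qquad Af(\theta,y)\coloneqq\int_{-1}^1f\big(e^{i\theta}(y+i\mu\tau)\big)(1-\tau^2)^\gamma\,\d\tau .
\end{equation}
We regard $A$ as an operator between the spaces
\[
X\coloneqq L^2(\Dm_E,d^\gamma\,\d V_E),\qquad Y\coloneqq L^2_+(\Gh,\mu^{2\gamma+1}\,\d\theta\,\d y),
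\]
whose measures are finite because $\gamma>-1$.

The differential of $\Phi$ stretches the radial and angular directions by the respective factors
\begin{equation}\label{eq:stretch}
\frac{2x}{1+|z|^2}\qquad\text{and}\qquad\frac{2}{1+|z|^2},
\end{equation}
so $\Phi^*\d V_E=x^3\,\d V_H$. Also, $\d\beta\,\d a=\mu^{-3}\,\d\theta\,\d y$. It follows that $f\mapsto\Phi^*f$ and $g\mapsto\mu^{2\gamma+2}g$ are unitary maps from $X$ and $Y$ onto the domain and the target in \eqref{eq:Igamma}. By \eqref{eq:A}, they identify $A$ with $\I$.

The products $e^{im\theta}p_n^\gamma(-y)$, $m\in\Zm$, $n\ge0$, form an orthonormal basis of $L^2(\Gh,\mu^{2\gamma+1}\,\d\theta\,\d y)$, and reversal of orientation multiplies them by $(-1)^{m+n}$. So $\{g_{n,k}\}_{n\ge0,\,k\in\Zm}$ is an orthonormal basis of $Y$.

\subsection{Boundedness and the adjoint}

\begin{lemma}\label{lem:adjoint}
The operator $A\colon X\to Y$ is bounded, and
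\begin{equation}\label{eq:Astar}
A^*g(w)=\int_0^{2\pi}g\big(\theta,\Re(we^{-i\theta})\big)\,\d\theta .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\theta$, the substitution $w=e^{i\theta}(y+i\mu\tau)$ maps $(-1,1)^2$ bijectively onto the open disk, with $y=\Re(we^{-i\theta})$ and $d^\gamma\,\d V_E=\mu^{2\gamma+1}(1-\tau^2)^\gamma\,\d y\,\d\tau$. For measurable $f,g\ge0$ this gives
\begin{equation}\label{eq:dual}
\int_{\Gh}(Af)\,g\,\mu^{2\gamma+1}\,\d\theta\,\d y=\int_{\Dm_E}f(w)\int_0^{2\pi}g\big(\theta,\Re(we^{-i\theta})\big)\,\d\theta\;d^\gamma\,\d V_E .
\end{equation}
Let $f\in X$ and $c=\int_{-1}^1(1-\tau^2)^\gamma\,\d\tau$. By Cauchy--Schwarz, $(A|f|)^2\le c\,A(|f|^2)$. Applying \eqref{eq:dual} to the pair $(|f|^2,1)$ shows that $Af$ is defined almost everywhere and that $\|Af\|^2\le2\pi c\|f\|^2$. The change $\tau\mapsto-\tau$ shows that $Af\in Y$. Finally, \eqref{eq:dual} extends by linearity to all $f\in X$ and $g\in Y$, which proves \eqref{eq:Astar}.
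\end{proof}

\section{Proof of Theorem \ref{thm:SVD}}\label{sec:proof}

For $n\ge0$ and $k\in\Zm$, we introduce a monomial in $Y$ and its space of lower-order terms:
\[
e_{n,k}\coloneqq e^{i(n-2k)\theta}y^n,\qquad
V_{n,k}\coloneqq\operatorname{span}\{e_{n-2j,k-j}=e^{i(n-2k)\theta}y^{n-2j}:\ 1\le j\le n/2\}.
\]
By the definition of $p_n^\gamma$, the function $g_{n,k}$ is orthogonal to $V_{n,k}$, and it is a nonzero multiple of $e_{n,k}$ modulo $V_{n,k}$. The first identity below is the dual form of the classical moment identity for the Radon transform \cite{Ludwig}.

\begin{lemma}\label{lem:monomials}
If $k<0$ or $k>n$, then $A^*e_{n,k}=0$. If $0\le k\le n$, then
\begin{align}
A^*e_{n,k}&=\frac{2\pi}{2^n}\binom nk\,w^{n-k}\bar w^k,\label{eq:back}\\
A(w^{n-k}\bar w^k)&\in2^{n+2\gamma+1}B(n-k+1+\gamma,k+1+\gamma)\,e_{n,k}+V_{n,k}.\label{eq:forward}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:Astar}, $A^*e_{n,k}=2^{-n}\int_0^{2\pi}e^{i(n-2k)\theta}(we^{-i\theta}+\bar we^{i\theta})^n\,\d\theta$. The binomial theorem gives both claims about $A^*$.

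For \eqref{eq:forward}, consider the polynomial
\[
F(y,\eta)\coloneqq\int_{-1}^1(y+\eta\tau)^{n-k}(y-\eta\tau)^k(1-\tau^2)^\gamma\,\d\tau .
\]
It is homogeneous of degree $n$, and the change $\tau\mapsto-\tau$ shows that it is even in $\eta$. So $F=\sum_jc_jy^{n-2j}\eta^{2j}$, and since $(i\mu)^2=y^2-1$,
\[
A(w^{n-k}\bar w^k)=e^{i(n-2k)\theta}F(y,i\mu)=e^{i(n-2k)\theta}\sum_jc_jy^{n-2j}(y^2-1)^j .
\]
Modulo $V_{n,k}$, this is $e_{n,k}$ multiplied by
\[
\sum_jc_j=F(1,1)=\int_{-1}^1(1+\tau)^{n-k+\gamma}(1-\tau)^{k+\gamma}\,\d\tau,
\]
and this Beta integral is the constant in \eqref{eq:forward}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SVD}]
Boundedness and the basis of the target were obtained in Section \ref{sec:prelim}. By Section \ref{sec:proj}, it remains to prove (a) and (b) with $A$, $g_{n,k}$, $Z_{n,k}^\gamma$ in place of $\I$, $\psi_{n,k}^{\gamma,H}$, $\Phi^*Z_{n,k}^\gamma$. Write $\sigma_{n,k}=\sigma_{n,k}^\gamma$ if $0\le k\le n$, and $\sigma_{n,k}=0$ otherwise.

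The product of the constants in \eqref{eq:back} and \eqref{eq:forward} is \eqref{eq:sigma}. Hence
\[
AA^*e_{n,k}\in\sigma_{n,k}^2e_{n,k}+V_{n,k}\qquad\text{for all }n\ge0,\ k\in\Zm.
\]
In particular $AA^*$ preserves each $V_{n,k}$, and $h\coloneqq(AA^*-\sigma_{n,k}^2)g_{n,k}$ belongs to $V_{n,k}$. Since $g_{n,k}\perp V_{n,k}$,
\begin{equation}\label{eq:trick}
\|h\|^2=\big\langle g_{n,k},(AA^*-\sigma_{n,k}^2)h\big\rangle=0 .
\end{equation}
Thus $AA^*g_{n,k}=\sigma_{n,k}^2g_{n,k}$ for all $n,k$. As $\ker A^*=\ker AA^*$, this proves (a).

For $0\le k\le n$, we have $Z_{n,k}^\gamma=A^*g_{n,k}$ by \eqref{eq:Z} and \eqref{eq:Astar}. Therefore
\[
AZ_{n,k}^\gamma=\sigma_{n,k}^2g_{n,k},\qquad
\langle Z_{n,k}^\gamma,Z_{n',k'}^\gamma\rangle=\langle AA^*g_{n,k},g_{n',k'}\rangle=\sigma_{n,k}^2\delta_{nn'}\delta_{kk'} .
\]
Finally, $e_{n,k}$ is a linear combination of the $g_{n-2j,k-j}$, $0\le j\le n/2$. Applying $A^*$ and using \eqref{eq:back} and (a), we see that $w^{n-k}\bar w^k$ is a linear combination of the $Z_{n',k'}^\gamma$ with $n'\le n$. Polynomials are dense in $X$, so the $Z_{n,k}^\gamma$ are complete. This proves (b).
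\end{proof}

\section{Proofs of results in Sections \ref{sec:mapping}--\ref{sec:range}}\label{sec:conseq}

We first check that $\Cev(\Dm_H)=\Phi^*C^\infty(\Dm_E)$. Near the boundary, $\Phi$ is the map $(x,\omega)\mapsto(d,\omega)=(x^2,\omega)$, which gives the inclusion $\supset$. Conversely, $\partial_d=(2x)^{-1}\partial_x$ preserves the class of smooth functions with even Taylor series, so all $(d,\omega)$-derivatives of such a function extend continuously to the boundary. By the open mapping theorem, $\Phi^*$ also identifies the two Fr\'echet topologies.

\begin{proof}[Proof of Proposition \ref{prop:func}]
(a) Fix $z=|z|e^{i\omega}$ in the interior. By Lemma \ref{lem:chord}, for each $\theta$ exactly one geodesic passes through $z$. It has $y=|\Phi(z)|\cos\phi$, where $\phi=\theta-\omega$, and its image under $\Phi$ has direction $ie^{i\theta}$. By \eqref{eq:stretch}, its tangent at $z$ has angle $\vartheta=\omega+\arg(-\sin\phi+ix\cos\phi)$. Hence
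\[
\frac{\d\vartheta}{\d\theta}=\frac{x}{\sin^2\phi+x^2\cos^2\phi}=\frac{x}{1-y^2}=\frac{x}{\mu^2}.
\]
For $g\in Y$ this gives $x^{-1}(I_0^H)^\sharp(\mu^2g)=\Phi^*A^*g=\I^*(\mu^{2\gamma+2}g)$, as claimed.

(b) With $\rho=|w|=\sqrt{1-x^2}$ and $\Delta$ the Euclidean Laplacian, the chain rule gives $\L_\gamma^H\Phi^*=\Phi^*L$, where
\begin{align*}
L&=-\rho^{-1}d^{-\gamma}\partial_\rho\big(\rho\,d^{\gamma+1}\partial_\rho\big)-\rho^{-2}\partial_\omega^2+(1+\gamma)^2\\
&=(\rho\partial_\rho+1+\gamma)^2-\Delta .
\end{align*}
The first expression shows that $L$, with domain $C^\infty(\Dm_E)$, is symmetric in $X$, since the boundary terms carry the factor $\rho\,d^{\gamma+1}$. Let $\Pi_n$ be the space of polynomials in $(w,\bar w)$ of degree at most $n$, with $\Pi_{-1}=\{0\}$. The second expression shows that $L$ preserves $C^\infty(\Dm_E)$ and that $L-(n+1+\gamma)^2$ maps $\Pi_n$ into $\Pi_{n-1}$. Now $Z_{n,k}^\gamma\in\Pi_n$ by \eqref{eq:Z}, and $Z_{n,k}^\gamma\perp\Pi_{n-1}$ by the last paragraph of Section \ref{sec:proof}. The argument in \eqref{eq:trick} then yields $LZ_{n,k}^\gamma=(n+1+\gamma)^2Z_{n,k}^\gamma$. A symmetric operator whose domain contains an orthonormal basis of eigenvectors is essentially self-adjoint.

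(c) Translating $\theta$ in \eqref{eq:Z} gives $\frac1i\partial_\omega Z_{n,k}^\gamma=(n-2k)Z_{n,k}^\gamma$. So $\D$, $\D_+$ and $\D_-$ act on $\Phi^*Z_{n,k}^\gamma$ by $n$, $n-k$ and $k$, and both sides of the identity act by \eqref{eq:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
(a) Write $\asymp$ for two-sided bounds with constants depending only on $\gamma$. For $b\in\{\gamma,2\gamma+1\}$, Stirling's formula gives $\Gamma(j+1+b)/j!\asymp(j+1)^b$ for $j\in\Nm_0$. By \eqref{eq:sigma},
\[
(\sigma_{n,k}^\gamma)^2\asymp\big((k+1)(n-k+1)\big)^\gamma(n+1)^{-2\gamma-1}.
\]
Since $n+1\le(k+1)(n-k+1)\le(n+1)^2$, there is $C>0$ with
\begin{equation}\label{eq:bounds}
C^{-1}(n+1)^{-\max(1,1+\gamma)}\le(\sigma_{n,k}^\gamma)^2\le C(n+1)^{-\min(1,1+\gamma)}.
\end{equation}
As $\I^*\I$ multiplies $f_{n,k}$ by $(\sigma_{n,k}^\gamma)^2$, the estimates follow.

(b) The inclusion $\supset$ holds because $\L_\gamma^H$ preserves $\Cev(\Dm_H)$. For the converse we use Markov's inequality \cite[Sec.~5.1]{BE}: a real polynomial $q$ of degree at most $n$ satisfies $\max_{[-1,1]}|q'|\le n^2\max_{[-1,1]}|q|$. Let $M=\max_{[-1,1]}|p_n^\gamma|$. Then $|p_n^\gamma|\ge M/2$ on a subinterval of $[-1,1]$ of length $\delta=\frac12(n+1)^{-2}$. On the middle third of that subinterval,
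\[
(1-y^2)^{\gamma+1/2}\ge(1-y^2)^{\gamma+1}\ge(\delta/3)^{\gamma+1}.
\]
The normalization of $p_n^\gamma$ gives $(M/2)^2(\delta/3)^{\gamma+2}\le(2\pi)^{-1}$, so $M\le C(n+1)^{\gamma+2}$. Differentiating \eqref{eq:Z} and applying Markov's inequality again, we obtain
\[
\|Z_{n,k}^\gamma\|_{C^j(\Dm_E)}\le C_j(n+1)^{\gamma+2+2j},\qquad j\in\Nm_0.
\]
Together with \eqref{eq:bounds} and Cauchy--Schwarz, this shows that for each $j$ there are $s$ and $C_j'$ such that
\[
\sum_{0\le k\le n}|f_{n,k}|\,\|Z_{n,k}^\gamma/\sigma_{n,k}^\gamma\|_{C^j(\Dm_E)}\le C_j'\|f\|_s .
\]
Hence every $f\in\bigcap_sH_w^{s,\gamma}$ lies in $\Phi^*C^\infty(\Dm_E)=\Cev(\Dm_H)$.

(c) Both inclusions in (b) are continuous, so the norms $\|\cdot\|_s$ define the topology of $\Cev(\Dm_H)$. By \eqref{eq:bounds}, multiplication of the coefficients $f_{n,k}$ by $(\sigma_{n,k}^\gamma)^{2}$ and by $(\sigma_{n,k}^\gamma)^{-2}$ are then mutually inverse continuous maps of this space.
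\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
The symmetry of $u$ gives $M_n(\theta+\pi)=(-1)^nM_n(\theta)$, so $M_n=\sum_{k\in\Zm}M_{n,k}e^{i(n-2k)\theta}$. Since $\d\beta\,\d a=\mu^{-3}\,\d\theta\,\d y$, these Fourier coefficients satisfy
\[
2\pi M_{n,k}=\int_{\Gh}u\,\overline{g_{n,k}}\,\frac{\d\theta\,\d y}{\mu}=\big\langle u,\psi_{n,k}^{\gamma,H}\big\rangle .
\]
By Theorem \ref{thm:SVD}, the equation $u=\I f$ therefore means that $M_{n,k}=0$ for $k\notin\{0,\dots,n\}$ and $2\pi M_{n,k}=\sigma_{n,k}^\gamma f_{n,k}$ for $0\le k\le n$. This gives the first claim. The second follows from Theorem \ref{thm:iso}(b) and \eqref{eq:bounds}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} C.~A. Berenstein and E.~Casadio Tarabusi. Range of the $k$-dimensional Radon transform in real hyperbolic spaces. \emph{Forum Math.}, 5:603--616, 1993.

\bibitem{BE} P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Graduate Texts in Mathematics 161. Springer, 1995.

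\bibitem{Davison} M.~E. Davison. A singular value decomposition for the Radon transform in $n$-dimensional Euclidean space. \emph{Numer. Funct. Anal. Optim.}, 3:321--340, 1981.

\bibitem{DG} M.~E. Davison and F.~A. Gr\"unbaum. Tomographic reconstruction with arbitrary directions. \emph{Comm. Pure Appl. Math.}, 34:77--119, 1981.

\bibitem{DKS} P.~Diaconis, K.~Khare, and L.~Saloff-Coste. Gibbs sampling, exponential families and orthogonal polynomials. \emph{Statist. Sci.}, 23:151--178, 2008. arXiv:0808.3852.

\bibitem{EMZ} N.~Eptaminitakis, F.~Monard, and Y.~Zou. The hyperbolic X-ray transform: new range characterizations, mapping properties and functional relations. \emph{Inverse Probl. Imaging}, 22:65--100, 2026. arXiv:2405.02521.

\bibitem{Louis} A.~K. Louis. Orthogonal function series expansions and the null space of the Radon transform. \emph{SIAM J. Math. Anal.}, 15:621--633, 1984.

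\bibitem{Ludwig} D.~Ludwig. The Radon transform on Euclidean space. \emph{Comm. Pure Appl. Math.}, 19:49--81, 1966.

\bibitem{Maass} P.~Maass. Singular value decompositions for Radon transforms. In \emph{Mathematical Methods in Tomography}, Lecture Notes in Mathematics 1497. Springer, 1991.

\bibitem{Marr} R.~B. Marr. On the reconstruction of a function on a circular domain from a sampling of its line integrals. \emph{J. Math. Anal. Appl.}, 45:357--374, 1974.

\bibitem{MMZ} R.~K. Mishra, F.~Monard, and Y.~Zou. The $C^\infty$-isomorphism property for a class of singularly-weighted X-ray transforms. \emph{Inverse Problems}, 39:024001, 2023. arXiv:2203.09861.

\bibitem{Natterer} F.~Natterer. \emph{The Mathematics of Computerized Tomography}. Teubner and Wiley, 1986.

\bibitem{Xu} Y.~Xu. Reconstruction from Radon projections and orthogonal expansion on a ball. arXiv:0705.1984, 2007.

\bibitem{Zou} Y.~Zou. Gaussian-weighted normal operators on Euclidean space. arXiv:2605.02232, 2026.

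\end{thebibliography}

\end{document}
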